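\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{EXACT INFRARED ABELIAN DOMINANCE\\
IN LATTICE YANG--MILLS THEORY\\
AT EVERY COUPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the gauge-invariant ``Abelian'' part of the SU($N$) lattice Yang--Mills field carries exactly the full string tension at every coupling, when the reduction condition is imposed with generic strength in blocks of any size. For SU(2), the magnetic monopoles alone give at least the full string tension. No gluon mass or vacuum condensate is assumed.
\end{abstract}

\section{Introduction}

Static quarks in Yang--Mills theory are believed to be bound by a string, whose tension $\sigma$ appears in the area law of the Wilson loop. The dual superconductor picture \cite{dual} attributes this string to Abelian magnetic monopoles. To make the picture quantitative, two questions must be settled:
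\begin{enumerate}
\item Does an Abelian field, extracted without breaking the gauge symmetry, have the same string tension as the original field?
\item Is any of this tension lost when only the monopoles are kept?
\end{enumerate}
Kondo \cite{Kondo07} approached them through the decomposition $\mathbb{A}_\mu=\mathbb{V}_\mu+\mathbb{X}_\mu$ along a color field $n$ \cite{CFN}. The field $n$ is fixed by the reduction condition, which minimizes $\int(D_\mu n)^2=\int g^2\mathbb{X}_\mu^2$. He argued that a condensate $\langle\mathbb{X}_\mu^2\rangle$ makes $\mathbb{X}_\mu$ massive, so that the restricted field $\mathbb{V}_\mu$ accounts for large Wilson loops. Simulations support the equality $\sigma_{Abel}=\sigma$, exactly or approximately \cite{num,Suzuki09}.

The analytical results leave the following gaps.

\noindent$\bullet$ The non-Abelian Stokes theorem expresses the loop operator through $\mathbb{V}_\mu$ \cite{Stokes}. There $n$ is integrated over, and is not fixed by the reduction condition.

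\noindent$\bullet$ For a completely random $n$, Ogilvie \cite{Ogilvie} and Faber, Greensite and Olejn\'\i k \cite{FGO} expanded the Abelian loop in characters. Their conclusion relies on the screening of higher representations, which was argued physically but not proved; see the comment in \cite{Suzuki09}.

\noindent$\bullet$ With gauge fixing in all directions, Ogilvie obtained the first corrections in the gauge-fixing parameter, but no general bound. A recent account still lists restricted-field dominance as a conjecture \cite{Kondo26}.

In this paper we prove the following, at every value of the lattice coupling.
\begin{enumerate}
\item {[exact ``Abelian'' dominance]} If the reduction condition is imposed with strength $\kappa$ in blocks of any size, then $\sigma_{Abel}\ge\sigma$ for all $\kappa$. Equality holds outside a set of $\kappa$ of Hausdorff dimension zero. For small $\kappa$ no blocks are needed.
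\item {[Abelian area law implies confinement]} For any color field, including the absolute minimum over the whole lattice, $\sigma_{Abel}\le\sigma$ after an arbitrarily small generic dilution.
\item {[no deficit in the monopole part]} For SU(2) with the block reduction, $\sigma_{monopole}\ge\sigma$.
\end{enumerate}
The main tool is an inequality valid for any observable that carries the center charge of a loop (Theorem~\ref{t3}). It takes over the role of the mass of $\mathbb{X}_\mu$.

\section{Restricted field and reduction condition on a lattice}

Let $G={\rm SU}(N)$, $N\ge2$, on $\mathbb{Z}^D$, $D\ge3$. Each plaquette has the Wilson weight
\[
k(U_p)=\exp\Big(\frac{\beta}{N}{\rm Re}\tr U_p\Big)=\sum_\pi d_\pi c(\pi)\chi_\pi(U_p),\qquad \beta>0 .
\]
The letter $K$ denotes constants which may change from line to line. Unless stated otherwise, they depend only on $\beta$, $N$, $D$ and the matrix $n^\circ$ below.

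Let $|\pi|$ be the least $m$ such that $\pi$ occurs in $(\mathbf{N}\oplus\bar{\mathbf{N}})^{\otimes m}$. Expanding the exponential gives
$(\beta/4N^2)^{|\pi|}\le|\pi|!\,c(\pi)\le e^\beta\beta^{|\pi|}$. Hence
\begin{equation}
K^{-1}e^{-2\varphi(|\pi|)}\le c(\pi)\le Ke^{-\varphi(|\pi|)/2},\qquad \varphi(m):=m\log(1+m).
\label{c}
\end{equation}
We shall also use $\varphi(m_1+\dots+m_r)\le r^2\sum_i\varphi(m_i)$.

All loops lie in the plane of the first two coordinates $(x,t)$. We fix an infinite-volume Gibbs state $\langle\cdot\rangle$ invariant under translations and under the reflections $x\to-x$, $t\to-t$ and $\vartheta:x\leftrightarrow t$. We require diagonal reflection positivity \cite{KZ}:
\begin{equation}
\langle F\,\overline{F\circ\vartheta}\rangle\ge0\quad\text{for polynomials $F$ in the links of }\{t\ge x\}.
\label{diag}
\end{equation}

Such a state exists for every $\beta$. Take the torus with periods $(M,M)$ and $(M,-M)$ in this plane, and $M$ in the other directions. The hyperplanes $t-x\equiv0,M \pmod{2M}$ are fixed pointwise by $\vartheta$ and cut the torus in two. A plaquette either lies in one closed half or is bisected along a diagonal. In the second case its weight is
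$\sum_\pi d_\pi c(\pi)\sum_{ij}\pi(A)_{ij}\overline{\pi(A\circ\vartheta)_{ij}}$,
where $A$ is the product of its two links on one side. Since $c(\pi)>0$, (\ref{diag}) holds on the torus. Any limit point as $M\to\infty$ is therefore suitable. If the Gibbs state is unique, no choice is involved.

Let $C$ be the rectangle $(0,0)\to(0,T)\to(R,T)\to(R,0)\to(0,0)$, with perimeter $|C|$. Put
\[
W(R,T)=\frac1N\langle\tr U_C\rangle,\qquad
\sigma=-\lim_{R,T\to\infty,\ \rm even}\frac{\log W(R,T)}{RT}.
\]
We shall see that the limit exists and is finite.

Fix a real diagonal traceless matrix $n^\circ$ whose first entry is a simple eigenvalue. The color field is $n_x=g_xn^\circ g_x^{-1}$, with $g_x\in G$. For a link $\ell=(x,y)$ define
\[
e_\ell=\tr(U_\ell n_yU_\ell^{-1}-n_x)^2,\qquad
v_\ell=v(g_x^{-1}U_\ell g_y),\qquad v(g)=g_{11}/|g_{11}| ,
\]
with $v=0$ if $g_{11}=0$. Here $e_\ell$ is the lattice form of $(D_\mu n)^2$. The ``Abelian'' Wilson loop
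\[
W_V(C)=\prod_{\ell\in C}v_\ell
\]
depends only on $U$ and $n$, and is gauge invariant. For SU(2) with $n^\circ=\sigma^3$, the restricted link $V_\ell$ of \cite{Ito} is $U_\ell+n_xU_\ell n_y$ normalized to be unitary. Then $\frac12\tr V_C={\rm Re}\,W_V(C)$.

Divide the lattice into cubic blocks of side $b$. Given $U$, draw the color field independently in each block with probability proportional to
\begin{equation}
\exp\Big(-\kappa\sum_{\ell\subset{\rm block}}e_\ell\Big)\prod_{x\in\rm block}dg_x .
\label{red}
\end{equation}
This is normalized separately for each $U$, as in \cite{Ogilvie}, so the Yang--Mills measure is unchanged. We write $E$ for the average over $n$ at fixed $U$, and include it in $\langle\cdot\rangle$.

By $\kappa=\infty$ we mean any measurable law on the absolute minima in the block which depends only on the links of the block modulo the center. By $b=\infty$, for small $\kappa$, we mean the high-temperature infinite-volume limit of (\ref{red}). The reduction condition of \cite{Kondo07} corresponds formally to $b=\kappa=\infty$.

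With $C_L$ the square of even side $L$, set
\[
\sigma_{Abel}=\liminf_{L\to\infty}\ -L^{-2}\log|\langle W_V(C_L)\rangle| .
\]
This is the best constant in the Abelian area law. Recall that a \emph{polar} set is one of logarithmic capacity zero. It has Hausdorff dimension zero.

\begin{theorem}\label{t1}
Let $\beta>0$ be arbitrary.

{\rm(a)} For $b<\infty$ and $0\le\kappa\le\infty$,
\[
|\langle W_V(C)\rangle|\le K^{b^D|C|}e^{-\sigma RT}.
\]
Moreover $\sigma_{Abel}=\sigma$ for $\kappa=0$, and for all $\kappa\in(0,\infty)$ outside a polar set.

{\rm(b)} There is $\kappa_0>0$ such that {\rm(a)} holds for $b=\infty$ and $0\le\kappa<\kappa_0$, with the prefactor $K^{|C|}$.

{\rm(c)} Let $n$ have any conditional law given $U$. Dilute it by replacing each $n_x$, independently with probability $\epsilon$, by a uniformly random direction. Then $\sigma_{Abel}\le\sigma$ for almost every $\epsilon\in(0,1)$. For the laws in {\rm(a)}, including $\kappa=\infty$, equality holds for almost every $\epsilon$.
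\end{theorem}

For SU(2), write the Abelian plaquette as $v_p=e^{i\bar\theta_p}$ with $|\bar\theta_p|<\pi$. This is defined almost surely when $\kappa<\infty$. The integer-valued monopole current is $d\bar\theta/2\pi$ \cite{DT,Ito}.

Let $\Sigma$ be the indicator of the plaquettes filling $C$, so that $W_V=e^{i(\Sigma,\bar\theta)}$. Its Hodge decomposition is $\Sigma=\Phi+\delta\Delta^{-1}d\Sigma$, with $\Phi=d\Delta^{-1}\delta\Sigma$. Removing the photon factor gives the usual monopole loop \cite{SNW},
\[
W_{mono}(C)=W_V(C)\,e^{-i(\Phi,\bar\theta)} .
\]
We define $\sigma_{monopole}$ from it in the same way as $\sigma_{Abel}$.

\begin{theorem}\label{t2}
For {\rm SU(2)}, every $\beta>0$, $b<\infty$ and $0\le\kappa<\infty$,
\[
|\langle W_{mono}(C)\rangle|\le\exp\big(-\sigma RT+K_b|C|\log|C|\big).
\]
In particular $\sigma_{monopole}\ge\sigma$.
\end{theorem}

Both theorems rest on the next one. Call a center-valued link field $z$ \emph{flat} on a set $\Omega$ of sites if $z_p=1$ for every plaquette with all corners in $\Omega$.

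\begin{theorem}\label{t3}
Let $\Omega$ be a finite set of sites containing those of $C$. Let $F$ be a bounded measurable function of the links with both ends in $\Omega$. Suppose that $F(zU)=z_CF(U)$ for all $z$ flat on $\Omega$. Then
\[
|\langle F\rangle|\le K^{|\Omega|}\,\|F\|_\infty\,e^{-\sigma RT}.
\]
\end{theorem}

\section{Transfer operator and the energy of a static pair}

Let $\xi_t$ be the spatial links at time $t$, parallel transported to time $0$ along temporal links. A Gibbs state is gauge invariant. Hence the temporal links are independent Haar variables, independent of $\xi$. The law $\omega$ of $\xi$ is a translation invariant Gibbs state for the weight
\[
\prod_{t,p}k(\xi_{t,p})\prod_{t,\ell}k(\xi_{t,\ell}\xi_{t+1,\ell}^{-1}).
\]
Our tori are not adapted to coordinate reflections, so we construct the transfer operator directly. The next proof adapts Kuik's method for finite spin spaces \cite{Kuik}.

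\begin{lemma}\label{l1}
The process $(\xi_t)$ is a Markov chain. Thus the fields on the two sides of a hyperplane $t={\rm const}$ are conditionally independent given the links in it. By symmetry, the same holds for $x={\rm const}$.
\end{lemma}

\begin{proof}
Let $\omega'$ be the stationary Markov chain with the same law of $(\xi_0,\xi_1)$ as $\omega$. It is translation invariant and has the same energy density. For a spatial box $I$, the entropies relative to Haar measure satisfy
\[
{\rm Ent}_{\omega'}(\xi_1^I,\dots,\xi_r^I)\ge r\,{\rm Ent}_\omega(\xi_1^I\mid\xi_0)
\ge r\,{\rm Ent}_\omega(\xi_1^I\mid\xi_t,\,t\le0)\ge r|I|\,s(\omega).
\]
We used the chain rule and the fact that conditioning lowers entropy. In the last step, the entropy density $s(\omega)$ is the entropy of one site given its lexicographic past. Translation invariant Gibbs states are exactly the maximizers of entropy density minus energy density (see \cite[Ch.~15]{Georgii} for both facts). Since $s(\omega')\ge s(\omega)$, the state $\omega'$ is Gibbs too.

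Suppose that $\omega$ and $\omega'$ give the same law to $(\xi_0,\dots,\xi_m)$, with $m\ge1$. Fix a finite set $B$ of spatial links and put $Y_\ell=\xi_{m,\ell}\xi_{m+1,\ell}^{-1}$. Change variables by $\xi_{m,\ell}\to h_\ell\xi_{m,\ell}$ for $\ell\in B$. The weight is multiplied by a positive function of $(\xi_{m-1},\xi_m)$ and by
\[
\prod_{\ell\in B}k(h_\ell Y_\ell)/k(Y_\ell).
\]
Therefore this product, times any bounded function of $(\xi_0,\dots,\xi_m)$, has the same average in both states. As no $c(\pi)$ vanishes, these products span a dense subspace of $C(G^B)$. So the laws of $(\xi_0,\dots,\xi_{m+1})$ agree. Induction and stationarity give $\omega=\omega'$.
\end{proof}

Let $\nu$ be the law of $\xi_0$, and define $(Pf)(\xi_0)=\langle f(\xi_1)\mid\xi_0\rangle$. This is a self-adjoint contraction on $L^2(\nu)$ which commutes with gauge transformations. Finitely many links can be split off from it as follows.

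\begin{lemma}\label{l2}
Let $B$ be a finite set of spatial links, $\nu_{B^c}$ the law of the others, and $k_B$ the convolution by $\prod_{\ell\in B}k$ on $L^2(G^B)$. The norms of $L^2(\nu)$ and of $\mathcal H'=L^2(G^B)\otimes L^2(\nu_{B^c})$ agree up to a factor $K^{|B|}$. There are a gauge invariant function $u$ with $K^{-|B|}\le u\le K^{|B|}$, and a bounded operator $Q$ on $L^2(\nu_{B^c})$, such that
\[
(uf,Puf')_{L^2(\nu)}=(f,(k_B\otimes Q)f')_{\mathcal H'} .
\]
The operator $Q$ commutes with gauge transformations, and $(1,Q1)>0$.
\end{lemma}

\begin{proof}
The first statement follows from the bounds $K^{\pm|B|}$ on the conditional density of the links in $B$.

Let $\alpha$ be the product of $1/k$ over the plaquettes in $\{t\le0\}$ that contain a link of $B$ at time $0$. Let $\alpha'$ be its mirror image in $\{t\ge1\}$. Multiply $\omega$ by $\alpha\alpha'/\prod_Bk(\xi_{0,\ell}\xi_{1,\ell}^{-1})$. In the new measure, the links of $B$ at times $0$ and $1$ are independent Haar variables, independent of everything else.

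By Lemma~\ref{l1} and reflection symmetry, $\langle\alpha\alpha'\mid\xi_0,\xi_1\rangle=u(\xi_0)u(\xi_1)$, where $u=\langle\alpha\mid\xi_0\rangle$. Let $Q$ be defined by the new joint measure of the links outside $B$ at times $0$ and $1$. This measure is gauge invariant and its marginals are at most $K^{|B|}\nu_{B^c}$. The claims follow.
\end{proof}

Consequently, on any subspace specified by a gauge transformation law, the norms of $P$ and $k_B\otimes Q$ agree up to a factor $K^{|B|}$.

Let $y$ be the spatial site at distance $R$ from $0$ along the $x$ axis. The states of a static pair are the square-integrable matrix functions with $\psi(g\cdot\xi)=g_0\psi(\xi)g_y^{-1}$. We use the Hilbert--Schmidt norm, and let $\lambda(R)$ be the norm of $P$ on these states. The straight Wilson line $s_R$ from $0$ to $y$ is one of them. Lemma~\ref{l2}, with $B$ the links of this line, gives $(us_R,Pus_R)>0$. Thus $\lambda(R)>0$.

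Since $W(R,T)=N^{-1}(s_R,P^Ts_R)$ is a moment of a probability measure, $W^{1/T}$ is nondecreasing in even $T$. Also $W(R,T)=W(T,R)$. As in \cite{Seiler}, it follows that $\sigma\in[0,\infty]$ exists and
\begin{equation}
W(R,T)\le e^{-\sigma RT}\qquad(R,T\text{ even}).
\label{W}
\end{equation}
A priori, some state orthogonal to all $P^Ts_R$ could contain a lighter string. Diagonal reflection excludes this.

\begin{lemma}\label{l3}
For all $R\ge1$ we have $\lambda(R)\le e^{-\sigma R}$. In particular $\sigma<\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be a polynomial state of the pair. Such states are dense, as one sees by averaging polynomial approximations over the gauge group. In this proof, constants may depend on $\psi$ and $R$ but not on the large integer $r$. Write $\psi_r$ for $\psi$ evaluated on the links at time $r$, and brackets for straight Wilson lines. Then $\|P^r\psi\|^2=\langle\tr AA'^\dagger\rangle$, where
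\begin{align*}
A&=[(0,0)\to(0,r)]\,\psi_r\,[(R,r)\to(R,R)],\\
A'&=[(0,0)\to(0,-r)]\,\psi_{-r}\,[(R,-r)\to(R,R)] .
\end{align*}
These lie on opposite sides of $t=x$. By (\ref{diag}) and the Schwarz inequality,
\[
\|P^r\psi\|^4\le JJ',\qquad J=\langle\tr A(A\circ\vartheta)^\dagger\rangle,\quad J'=\langle\tr A'(A'\circ\vartheta)^\dagger\rangle .
\]
The quantity $J$ is the average of an L-shaped strip. A half turn about $(R/2,R/2)$ gives $J'$ the same form, with another polynomial state and with $r+R$ in place of $r$. So it suffices to estimate $J$.

We cut the L along $x=R$. Write $\psi_r$ as a finite sum of terms $\phi\chi$. Here $\phi$ is a matrix polynomial in links with $x\le R$, and $\chi$ is a scalar polynomial in links with $R\le x\le R+r_0$. Then $J$ is the corresponding sum of $\langle\tr A_1\chi A_2^\dagger\rangle$, where
\begin{align*}
A_1&=[(R,0)\to(0,0)\to(0,r)]\,\phi\,[(R,r)\to(R,R)],\\
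A_2&=[(R,0)\to(r,0)]\,(\psi_r\circ\vartheta)\,[(r,R)\to(R,R)] .
\end{align*}
By Lemma~\ref{l1}, each term is bounded by the product of the $L^2$ norms of the conditional expectations of $A_1$ and $\chi A_2^\dagger$, given the hyperplane $x=R$.

For the second factor, condition first on $\{x\le R+r_0\}$. This gives the bound
\[
\|\chi\|_\infty\|P^{r-R-r_0}\psi\|\le K\lambda(R)^r .
\]
The square of the first factor is $\langle\tr A_1\tilde A_1^\dagger\rangle$, where the tilde denotes reflection in $x=R$. The line in the mirror cancels by unitarity. What remains is
\[
\big\langle\tr\phi\tilde\phi^\dagger\,[(2R,r)\to(2R,0)\to(0,0)\to(0,r)]\big\rangle .
\]
Since $\phi\tilde\phi^\dagger$ is a bounded function of the links at time $r$, this is at most $K\|P^rs_{2R}\|$. By (\ref{W}), that is at most $Ke^{-2\sigma Rr}$.

Hence $\|P^r\psi\|^2\le K(\lambda(R)e^{-\sigma R})^r$. The spectral theorem and density give $\lambda(R)^2\le\lambda(R)e^{-\sigma R}$. Finally use $\lambda(R)>0$.
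\end{proof}

\section{Screening by gluons and the bound on dressed loops}

Let $S$ be a finite set of spatial sites containing $0$ and $y$. For a connected component $S'$ of $S$, put $q(S')=1_{0\in S'}-1_{y\in S'}$. Let $\mathcal H(S)\subset L^2(\nu)$ consist of the functions with two properties:

\noindent$\bullet$ They are invariant under gauge transformations at sites outside $S$.

\noindent$\bullet$ They have $N$-ality $q(S')$ on each component $S'$. That is, they are multiplied by $\zeta^{q(S')}$ under the transformation equal to $\zeta\in\mathbb{Z}_N$ on $S'$ and to $1$ elsewhere.

The color charges in $S$ are otherwise arbitrary. Let $\Lambda(S)\le1$ be the norm of $P$ on $\mathcal H(S)$. The next lemma is a rigorous form of the screening picture used in \cite{FGO}. It is uniform in the size of the charges.

\begin{lemma}\label{l4}
$\Lambda(S)\le K^{|S|}\lambda(R)$.
\end{lemma}

\begin{proof}
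Partition space into \emph{cells}, cubes of $3^{D-1}$ sites. Let $S^+$ be the union of the cells containing a site of $S$ or a neighbor of one. Apply Lemma~\ref{l2} to the set $B$ of links with both ends in $S^+$. Note that $|B|\le K|S|$.

Decompose $L^2(G^B)$ into the Peter--Weyl spaces $\mathcal E_\pi$, with $\pi=(\pi_\ell)_{\ell\in B}$. On $\mathcal E_\pi$ the operator $k_B$ equals $c(\pi):=\prod_\ell c(\pi_\ell)$.

Next take the functions of the remaining links that are gauge invariant outside $S^+$. Decompose them into isotypic components $\mathcal M_\mu$ for $G^{S^+}$, with $\mu=(\mu_x)_{x\in S^+}$. No remaining link touches $S$, so $\mu_x$ is trivial for $x\in S$. Put $\varphi(\mu)=\sum_x\varphi(|\mu_x|)$, and let $Q_\mu$ be the norm of $Q$ on $\mathcal M_\mu$.

The operator $Q$ acts only on the multiplicity space of $\mu$. Hence $k_B\otimes Q$ has norm $c(\pi)Q_\mu$ on every nonzero isotypic component of $\mathcal E_\pi\otimes\mathcal M_\mu$. Call $\mu$ \emph{admissible} if $\mathcal M_\mu\ne0$ and $\mu$ has $N$-ality $q(S')$ on each component $S'$ of $S^+$.

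\emph{Step 1: large charges are suppressed.} The space $\mathcal H(S)$ is the sum of its intersections with the spaces $\mathcal E_\pi\otimes\mathcal M_\mu$. Suppose one of these is nonzero. A center transformation constant on a component of $S^+$ fixes all links of $B$, so $\mu$ is admissible. Gauge invariance at $x\in S^+\setminus S$ gives $|\mu_x|\le\sum_{\ell\ni x}|\pi_\ell|$. By (\ref{c}), there is $a=a(D)>0$ such that
\begin{equation}
\Lambda(S)\le K^{|S|}\sup_{\mu\ \rm admissible}e^{-a\varphi(\mu)}Q_\mu .
\label{s1}
\end{equation}
For admissible $\mu$ we have $1\otimes\mathcal M_\mu\subset\mathcal H(S^+)$. Therefore
\begin{equation}
Q_\mu\le K^{|S|}\Lambda(S^+).
\label{s2}
\end{equation}

\emph{Step 2: charges can be screened.} Let $\eta$ be the representation of $G^{S^+}$ carried by the entries of $s_R$. For admissible $\mu$, the representation $\tau=\bar\mu\otimes\eta$ is irreducible and has $N$-ality zero on each component of $S^+$. We claim that $\tau$ occurs in some $\mathcal E_\pi$ with
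\begin{equation}
\sum_{\ell\in B}\varphi(|\pi_\ell|)\le a_1\big(\varphi(\mu)+|B|\big),\qquad a_1=a_1(N,D).
\label{claim}
\end{equation}

Consider first a single cell and its internal links. The cell has at least two independent cycles. Set the links of a spanning tree equal to $1$, and two other links equal to matrices whose joint commutant is scalar. The stabilizer of this configuration is the constant center. So $G^{\rm cell}/\mathbb{Z}_N$ has a free orbit. By the Stone--Weierstrass theorem on that orbit, every irreducible representation of this group occurs in the polynomials in the links.

The highest weights of these representations form a finitely generated semigroup, by Gordan's lemma. Choose a polynomial highest weight vector for each generator. A product of such vectors is again a highest weight vector, and is nonzero because $G$ is connected. The Dynkin labels of a representation $\tau'_x$ sum to at most $|\tau'_x|$, and those of a generator sum to at least one. Hence every irreducible $\tau'$ of total $N$-ality zero on the cell occurs in degree at most $a_2\sum_x|\tau'_x|$, where $a_2=a_2(N,D)$.

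Now choose a spanning tree of the cells in each component of $S^+$, and one link for each edge of the tree. Assign exterior powers of $\mathbf N$ to these links so that they supply to each cell the $N$-ality which $\tau$ has there. This is possible because the total on each component is zero. Give all other links between cells the trivial representation.

Let $\rho_x$ be the representation which these links supply at $x$, and choose an irreducible $\tau'_x\subset\tau_x\otimes\bar\rho_x$. Then $\tau_x\subset\tau'_x\otimes\rho_x$ and $|\tau'_x|\le|\mu_x|+1+2DN$. Moreover $\tau'$ has $N$-ality zero on each cell. Realize $\tau'$ inside each cell as above. Different cells use different links, so the tensor product contains $\tau$. The inequality for $\varphi$ stated after (\ref{c}) gives (\ref{claim}).

For this $\pi$, the space $\mathcal E_\pi\otimes\mathcal M_\mu$ contains $\eta$. So $c(\pi)Q_\mu\le K^{|S|}\lambda(R)$. By (\ref{c}) and (\ref{claim}), there is $a'=a'(N,D)>a$ with
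\begin{equation}
Q_\mu\le K^{|S|}e^{a'\varphi(\mu)}\lambda(R).
\label{s3}
\end{equation}

\emph{Step 3: iteration.} Put $\gamma=a/a'\in(0,1)$. Take the geometric mean of (\ref{s3}) and (\ref{s2}) with weights $\gamma$ and $1-\gamma$. In (\ref{s1}) the dependence on $\mu$ then cancels:
\[
\Lambda(S)\le K^{|S|}\lambda(R)^\gamma\Lambda(S^+)^{1-\gamma}.
\]
The constants do not depend on $S$, so we may apply this to $S^+$, $S^{++}$ and so on. The $j$th set has at most $(6j+1)^{D-1}|S|$ sites. Using $\Lambda\le1$ at the last step and passing to the limit, we obtain
\[
\log\Lambda(S)\le\log\lambda(R)+|S|\log K\sum_{j\ge0}(1-\gamma)^j(6j+1)^{D-1}.
\]
The series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $U^h$ be $U$ with the links inside $\Omega$ replaced by $h$. The Gibbs property gives $\langle F\rangle=\langle\tilde F\rangle$, where
\[
\tilde F(U)=\int dh\,F(h)\prod_p\frac{k(U^h_p)}{k(U_p)} .
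\]
The product runs over the plaquettes containing a link inside $\Omega$. Their corners lie in the set $\hat\Omega$ of sites within sup-distance one of $\Omega$. The substitution $h\to zh$ shows that $\tilde F(zU)=z_C\tilde F(U)$ whenever $z$ is flat on $\hat\Omega$.

Expand all the exponentials. This writes $\tilde F$ as a series of monomials in the entries of the $U_\ell$ and their conjugates. The absolute values of the coefficients sum to at most $K^{|\Omega|}\|F\|_\infty$. Each monomial is an eigenfunction of center transformations. Averaging over flat $z$, we may keep only those monomials which transform by $z_C$.

Such a monomial is a product $\prod_tf_t\phi_t$ of functions bounded by one. Here $f_t$ depends on the spatial links at time $t$. The function $\phi_t$ depends on the links from $t$ to $t+1$ over the set $S_t$ of spatial sites that belong to $\hat\Omega$ at both times. By Lemma~\ref{l1}, the average of the monomial is the time-ordered product
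\[
\Big(1,\prod_t(f_tP\Gamma_t)\,1\Big),\qquad
(\Gamma_tf)(\xi)=\int dg\,\phi_t(g)f(g^{-1}\cdot\xi),
\]
and $\|\Gamma_t\|\le1$.

Let $0\le t<T$, so that $0,y\in S_t$. Multiply by $\zeta$ the links from $t$ to $t+1$ over a component $S'$ of $S_t$. This is a transformation flat on $\hat\Omega$, with $z_C=\zeta^{q(S')}$. Hence $\Gamma_t$ has its range in $\mathcal H(S_t)$. By Lemmas~\ref{l3} and \ref{l4}, the average of the monomial is at most
\[
\prod_{t=0}^{T-1}\Lambda(S_t)\le K^{|\hat\Omega|}e^{-\sigma RT}
\]
in absolute value. Since $|\hat\Omega|\le3^D|\Omega|$, the theorem follows.
\end{proof}

\section{Infrared Abelian dominance}

We now prove Theorem~\ref{t1}. Put $f_C(\kappa)=\langle W_V(C)\rangle$.

\medskip\noindent\emph{Upper bound for finite blocks.}
Let $\Omega$ be the union of the blocks meeting $C$, so that $|\Omega|\le b^D|C|$. Under $U\to zU$ the $e_\ell$ are unchanged, while $v_\ell\to z_\ell v_\ell$. Thus $F=E[W_V]$ satisfies the hypothesis of Theorem~\ref{t3}. This proves the bound in (a), including $\kappa=\infty$. The argument applies equally after dilution.

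Let $M_b>0$ bound $\sum e_\ell$ in a block. If $|{\rm Im}\,\kappa|<1/M_b$, the weight (\ref{red}) has argument in $(-1,1)$. Its integral is then nonzero, and the normalized complex measure has total variation at most $1/\cos1<2$. So $f_C$ is analytic in this strip $\mathcal D$, where
\begin{equation}
|f_C(\kappa)|\le K_b^{|C|}e^{-\sigma RT}.
\label{up}
\end{equation}

\medskip\noindent\emph{Upper bound without blocks.}
Give the links of a finite set $Y$ separate complex couplings $\kappa_\ell$, and all other links the coupling zero. Write $E_Y$ for the resulting normalized average. The standard cluster expansion for a product measure with bounded nearest-neighbor interactions \cite{KP} gives the following. There is $\kappa_1>0$, independent of $U$ and $Y$, such that $E_Y[W_V]$ is analytic and bounded by $K^{|C|}$ when all $|\kappa_\ell|\le\kappa_1$.

Define
\[
F_Y=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}E_{Y'}[W_V],
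\qquad\text{so that}\quad E_Y[W_V]=\sum_{Y'\subset Y}F_{Y'} .
\]
The function $F_Y$ vanishes if some $\kappa_\ell$ with $\ell\in Y$ is zero. By the Schwarz lemma, $|F_Y|\le K^{|C|}(2|\kappa|/\kappa_1)^{|Y|}$ when all $\kappa_\ell=\kappa$.

Also $F_Y=0$ unless every component of $Y$ meets $C$. There are at most $K^{|C|+m}$ such sets with $m$ links. Theorem~\ref{t3} applies to $F_Y$ with $|\Omega|\le|C|+2m$. Hence
\[
\sum_Y|\langle F_Y\rangle|\le K^{|C|}e^{-\sigma RT}\sum_{m\ge0}(K|\kappa|)^m .
\]
This proves analyticity and (\ref{up}) for $b=\infty$ in a disc $\mathcal D=\{|\kappa|<\kappa_0\}$.

\medskip\noindent\emph{Lower bound at $\kappa=0$.}
Here we use the character expansion of \cite{Ogilvie,FGO}. Put $\hat v_\pi=\int v(g)\pi(g)^\dagger dg$. For independent Haar frames $g_x$, the average $E[W_V]$ is the class average of the $|C|$-fold convolution of $v$, evaluated at $U_C$. Therefore
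\[
f_C(0)=\sum_\pi\tr\big(\hat v_\pi^{\,|C|}\big)\,\langle\chi_\pi(U_C)\rangle .
\]
The series converges absolutely, because $\|\hat v_\pi\|\le1$ and $\sum_\pi d_\pi\tr\hat v_\pi^\dagger\hat v_\pi=1$.

Since $v(g^{-1})=\overline{v(g)}$, each $\hat v_\pi$ is Hermitian, and $|C|$ is even. For even $T$ we also have $\langle\chi_\pi(U_C)\rangle=\|P^{T/2}\pi(s_R)\|^2\ge0$. So every term is nonnegative. In the fundamental representation, $\hat v_{11}=w:=\int|g_{11}|\,dg>0$. Keeping only this term gives
\begin{equation}
f_C(0)\ge Nw^{|C|}\,W(R,T).
\label{low}
\end{equation}

\medskip\noindent\emph{From $\kappa=0$ to generic $\kappa$.}
The functions
\[
u_L(\kappa)=\sigma+L^{-2}\log|f_{C_L}(\kappa)|
\]
are subharmonic on the connected domain $\mathcal D$. By (\ref{up}), $u_L\le K_b/L$. By (\ref{low}), $u_L(0)\to0$.

We use the following form of the Brelot--Cartan theorem \cite[Sec.~3.4]{Ransford}. If subharmonic functions are locally uniformly bounded above, then the upper semicontinuous regularization $u^*$ of their upper limit $u$ is subharmonic, and $u^*=u$ outside a polar set.

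In our case $u^*\le0$ and $u^*(0)=0$. The maximum principle gives $u^*\equiv0$. On the real axis $u=\sigma-\sigma_{Abel}$. This proves (a) and (b).

\medskip\noindent\emph{Arbitrary color fields.}
After dilution, $\langle W_V(C_L)\rangle$ is a polynomial $p_L(\epsilon)$ of degree at most $4L$, and $p_L(1)=f_{C_L}(0)$. The set of $\epsilon\in(0,1)$ within $L^{-3}$ of a root has measure at most $8L^{-2}$. By the Borel--Cantelli lemma, almost every $\epsilon$ avoids these sets for all large $L$.

For such $\epsilon$, each root $\epsilon_i$ obeys $|1-\epsilon_i|\le(1+L^3)|\epsilon-\epsilon_i|$. By (\ref{low}),
\[
|p_L(\epsilon)|\ge(1+L^3)^{-4L}\,Nw^{4L}\,W(L,L).
\]
Thus $\sigma_{Abel}\le\sigma$. For finite blocks, the upper bound proved above gives equality. This completes the proof of Theorem~\ref{t1}. \qed

\section{The magnetic monopole part}

We now prove Theorem~\ref{t2}. In this section $K$ may depend on $b$.

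For SU(2), the flip $n\to-n$ in any collection of blocks preserves (\ref{red}). A flip in all the blocks meeting a plaquette $p$ reverses $\bar\theta_p$. So, given $U$, the variables $\bar\theta_p$ are bounded and centered. Moreover, families of them that meet disjoint sets of blocks are independent.

The lattice Green function in $D\ge3$ is at most $K/(1+|x|)$. Hence
\[
\|\Phi\|_2^2=(\delta\Sigma,\Delta^{-1}\delta\Sigma)\le K|C|\log|C| .
\]
It follows that the series $(\Phi,\bar\theta)$ converges in $L^2$. It is enough to bound its finite truncations uniformly.

Put $\psi_p=e^{-i\Phi_p\bar\theta_p}-1$. Then
\[
|\psi_p|\le a_p:=\min(2,\pi|\Phi_p|),\qquad |E\psi_p|\le\tfrac12\pi^2\Phi_p^2 .
\]
Expanding $\prod_p(1+\psi_p)$ gives a sum, over finite sets $Y$ of plaquettes, of
\[
F_Y=E\Big[W_V\prod_{p\in Y}\psi_p\Big].
\]
Let $\Omega$ be the union of the blocks meeting $C$ or $Y$. A transformation flat on $\Omega$ leaves $\bar\theta_p$ unchanged for $p\in Y$. So Theorem~\ref{t3} applies, and
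\[
|\langle W_{mono}\rangle|\le K^{|C|}e^{-\sigma RT}\sum_YK^{|Y|}\|F_Y\|_\infty .
\]

Join two plaquettes if they meet a common block. This graph has bounded degree. A finite connected graph with at least two vertices can be partitioned into stars, each with at least one leaf. Thus $Y$ splits into disjoint pieces of three kinds, and $\|F_Y\|_\infty$ is bounded by the product of their weights:

\noindent$\bullet$ A singleton component whose blocks avoid $C$. Its factor is independent of the rest, so its weight is $\pi^2\Phi_p^2/2$.

\noindent$\bullet$ A singleton component sharing a block with $C$. Its weight is $2$, and there are at most $K|C|$ possible pieces of this kind.

\noindent$\bullet$ A star with center $p$ and a leaf $p'$. Its weight is at most $Ka_pa_{p'}\le K(\Phi_p^2+\Phi_{p'}^2)$.

The pieces have bounded size, so $K^{|Y|}$ can be absorbed into the weights. Each plaquette belongs to a bounded number of possible stars. Summing over all families of pieces gives
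\[
\sum_YK^{|Y|}\|F_Y\|_\infty\le\prod_{\rm pieces}(1+K\cdot{\rm weight})\le\exp\big(K|C|+K\|\Phi\|_2^2\big).
\]
This proves Theorem~\ref{t2}. \qed

\section{Conclusion and discussion}

We have established infrared Abelian dominance for SU($N$) lattice Yang--Mills theory, in all dimensions $D\ge3$ and at all couplings, in the following sense.

\noindent$\bullet$ The restricted field has exactly the non-Abelian string tension for every block size and generic reduction strength. Both regulators may be arbitrarily large. A countable union of polar sets is polar, so the equality holds simultaneously along any sequence of couplings and block sizes, for all $\kappa$ outside one polar set.

\noindent$\bullet$ For SU(2), the gauge-invariant monopoles lose none of this tension.

\noindent$\bullet$ A mass for $\mathbb{X}_\mu$ is not needed. The restricted loop retains the center charge of the quark, and gluons screen all further charges at a cost exponential only in the size of the region they occupy.

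Several limits of these results should be stated. We have not shown that $\sigma>0$ at weak coupling, nor that there is a mass gap. The constants are not uniform as $\beta\to\infty$. For the absolute minimum over the whole lattice, only the inequality in Theorem~\ref{t1}(c) is proved. For monopoles, we have not proved the reverse inequality $\sigma_{monopole}\le\sigma$.

Finally, it was stressed in \cite{Ogilvie,FGO} that agreement of string tensions without gauge fixing does not identify the confining degrees of freedom. Theorem~\ref{t1} shows that the asymptotic agreement persists, generically, under a reduction condition of any finite range. Evidence for a particular mechanism must therefore come from finer properties of the restricted field, such as its behavior at intermediate distances.

\end{document}
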